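\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\RCH}{\operatorname{RCH}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{Zero-cycles and the motives of degenerate fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

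\maketitle

Chow groups and motives have rational coefficients in this paper. Let
$Z$ be a complex variety and let $Z_\bullet \to Z$ be a
hyperresolution. The group $\CH_0(Z)$ is the homology in degree zero
of the complex
\[
\RCH_0(Z) = \big( \cdots \longrightarrow \CH_0(Z_2) \longrightarrow
\CH_0(Z_1) \longrightarrow \CH_0(Z_0) \big).
\]
The higher homology depends on the singularities of $Z$. For instance,
it distinguishes a cycle of rational curves from a tree. Burke
\cite[Conjecture G]{Burke} conjectured that a family of varieties with
trivial $\CH_0$ cannot acquire such homology when it degenerates.
Precisely, let $f : Y \to X$ be a dominant projective morphism of
connected complex varieties of klt type, whose general fibre $F$
satisfies $\CH_0(F)=\Q$. The conjecture asserts that
\begin{equation} \label{E:conj}
f_* \ : \ \RCH_0\big(f^{-1}(Z)\big) \longrightarrow \RCH_0(Z)
\end{equation}
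is a quasi-isomorphism for every closed subvariety $Z$ of $X$. Burke
proves that \eqref{E:conj} is bijective on homology in degree zero,
and he proves a Hodge-theoretic counterpart of the conjecture
\cite[Theorems B and F]{Burke}. In earlier work, recalled there, he
settled the case where $F$ is rationally connected. The general case,
which includes families of Enriques surfaces and of Godeaux surfaces,
is left open in \cite{Burke} even when $X$ and $Y$ are smooth.

Our main result, Theorem \ref{T:main}, proves the conjecture in full.
It is deduced from a statement about motives over $X$. Write $M(Y/X)$
for the Borel--Moore motive of $Y$ relative to $X$, put $\omega_X =
M(X/X)$, and write $\tw{i}$ for the twist $(i)[2i]$. We show that the
cone of $M(Y/X) \to \omega_X$ is a Tate twist of an effective motive.
That property is stable under every base change, and it forces
\eqref{E:conj} to be a quasi-isomorphism. \medskip

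When $X$ and $Y$ are smooth, the argument works over any perfect field
and for cycles of any dimension. Let $e = \dim Y - \dim X$ and let
$1 \leq c \leq e+1$. Suppose that $\CH_i(Y \times_X \Spec k(y)) = \Q$
whenever $y$ is a point of $Y$ of codimension $i<c$. For $c=1$, this
is a condition on the generic fibre only. Theorem \ref{T:smooth} then
gives
\begin{equation} \label{E:dec}
M(Y/X) \cong \bigoplus_{i=0}^{e} \omega_X\tw{i} \oplus N,
\end{equation}
where $N$ is a direct summand of $M(W/X)\tw{c}$ for some smooth
variety $W$. The morphism $f$ need not be flat, and \eqref{E:dec}
restricts to each of its fibres, however singular. For flat morphisms
of smooth projective varieties all of whose fibres have trivial Chow
groups in dimension $<c$, a decomposition of this shape for the
absolute motive of $Y$ is due to Vial \cite[Theorem 4.2]{Vial}.

The first summand of \eqref{E:dec} is split off by the triangular
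matrix argument of \cite[Theorem 1.4]{Vial}. The summand $N$ is
controlled by localisation on $Y \times_X Y \to Y$, as in
\cite[Proposition 3.1]{Vial}. This amounts to a relative form of the
decompositions of the diagonal of Bloch--Srinivas \cite{BS}, Paranjape
\cite{Paranjape} and Laterveer \cite{Laterveer}. Relative
decompositions of the diagonal were used by Fakhruddin--Rajan
\cite{FR} to count points on singular fibres, and by
Chatzistamatiou--R\"ulling \cite{CR} to compute higher direct images
of the structure sheaf.

To go from smooth varieties to varieties of klt type, one has to treat
resolutions of klt singularities. At the level of $\RCH_0$, these are
covered by Burke's theorem on rationally connected fibrations. We do
not use that theorem, and prove the motivic statement directly in
Section \ref{S:klt}. As in the work of de Fernex--Koll\'ar--Xu
\cite{dFKX} on dual complexes, we follow the fibres through a minimal
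model program. The choice of program is taken from Koll\'ar
\cite{KollarMMP}. \medskip

Section \ref{S:applications} contains two applications to an arbitrary
scheme $V \subseteq \P^n$ defined by equations of degrees $d_1,
\ldots, d_r$ over a perfect field.
\begin{itemize}
\item If $\sum d_i \leq n$, then the motive of $V$ is the sum of the
  unit motive and of a Tate twist of an effective motive (Theorem
  \ref{T:CW}). This is a motivic form of the Chevalley--Warning
  theorem. For one equation, a result of this kind was proved by
  Bloch--Esnault--Levine \cite{BEL}.
\item Leave aside linear spaces and odd-dimensional quadrics. If the
  \emph{generic} complete intersection of multidegree $(d_1, \ldots,
  d_r)$ has $\CH_i = \Q$ for all $i<c$, then so does \emph{every} such
  $V$ (Theorem \ref{T:generic}). The conjecture on Chow groups of
  schemes of small degree discussed in \cite{ELV, Paranjape} is thus
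  reduced to the generic smooth case.
\end{itemize}

\subsection*{Notations.}
The ground field $k$ is perfect. All schemes are quasi-projective over
$k$, apart from fibres over field extensions of $k$, and a variety is
a reduced scheme. Given $Y \to X$ and $Z \to X$, we write $Y_Z = Y
\times_X Z$. Recall that extension of the ground field is injective on
rational Chow groups, and that pushforward along a proper surjective
morphism is surjective on them.

We denote by $\DM(S)$ the triangulated category of constructible
Beilinson motives over $S$ \cite[\S\S 14, 15]{CD}, with unit $\one_S$
and with its six operations. If $a : S \to \Spec k$ is the structure
morphism, we set $\omega_S = a^!\one$. If $g : W \to S$ is proper, we
set
\[
M(W/S) = g_*\omega_W .
\]
For $S = \Spec k$, this is Voevodsky's motive $M(W)$. The counit
$g_*g^! \to \mathrm{id}$ defines a morphism $M(W/S) \to \omega_S$,
also denoted $g_*$. The following standard facts are used throughout.
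\begin{itemize}
\item \emph{Base change.} For any $u : T \to S$ we have $u^!M(W/S) =
  M(W_T/T)$, compatibly with the morphisms to $u^!\omega_S=\omega_T$.
\item \emph{Localisation.} A closed immersion $i$ with open complement
  $j$ gives exact triangles $i_*i^!N \to N \to j_*j^*N$. In
  particular, $M(W/S) = M(W_{\mathrm{red}}/S)$.
\item \emph{Purity.} If $W$ is smooth of pure dimension $d$, then
  $\omega_W = \one_W\tw{d}$.
\item \emph{Chow groups.} For any $W$ we have $\Hom(\one_W\tw{m},
  \omega_W) = \CH_m(W)$. This identification respects proper
  pushforward, restriction to open subsets and the action of first
  Chern classes, and it sends the purity isomorphism to the
  fundamental class; see \cite{Jin}.
\end{itemize}

\section{Surjective morphisms and relative motives} \label{S:split}

For $N \in \DM(X)$ and $u : T \to X$, define
\[
\CH_m(T;N) := \Hom(\one_T\tw{m}, u^!N).
\]
These groups restrict to open subsets of $T$. They are also covariant
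for proper $X$-morphisms $v : T' \to T$. Indeed $\CH_m(T';N) =
\Hom(v_*\one_{T'}\tw{m}, u^!N)$, and one composes with $\one_T \to
v_*\one_{T'}$. Both operations are natural in $N$. If $Y$ is proper
over $X$, base change gives
\begin{equation} \label{E:coeff}
\CH_m(T;M(Y/X)) = \CH_m(T \times_X Y), \qquad
\CH_m(T;\omega_X\tw{i}) = \CH_{m-i}(T),
\end{equation}
and the two operations become the usual ones on cycles.

Let now $f : Y \to X$ be a proper surjective morphism of smooth
irreducible varieties. Put $d = \dim Y$, $e = d - \dim X$ and $M =
M(Y/X)$. The first Chern class of an ample line bundle on $Y$ induces
$h : M \to M\tw{1}$, and adjunction gives
\[
f^* \ : \ \omega_X\tw{e} = \one_X\tw{d} \longrightarrow f_*\one_Y\tw{d} = M .
\]
For $0 \leq i \leq e$, consider
\[
\Psi_i := f_* \circ h^i : M \to \omega_X\tw{i}
\qquad \mbox{and} \qquad
\Phi_i := h^{e-i} \circ f^* : \omega_X\tw{i} \to M .
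\]
Under \eqref{E:coeff}, the morphism $\Psi_i$ sends a cycle $\alpha$ on
$T \times_X Y$ to the pushforward of $h^i \cdot \alpha$ to $T$. The
next statement is the relative version of \cite[Theorem 1.4]{Vial}.

\begin{proposition} \label{P:split}
The morphism $\Psi = (\Psi_i) : M \to \bigoplus_{i=0}^e
\omega_X\tw{i}$ has a section. Hence there is a decomposition
\[
M(Y/X) \cong \bigoplus_{i=0}^{e} \omega_X\tw{i} \oplus N_f
\]
in which $\Psi$ is the first projection.
\end{proposition}
\begin{proof}
The composite $\Psi_i \circ \Phi_j$ belongs to $\Hom(\omega_X\tw{j},
\omega_X\tw{i}) = \CH_{\dim X + j-i}(X)$, so it vanishes for $j>i$.
For $j=i$ it is the class $f_*(h^e \cdot [Y]) = \delta\,[X]$, where
$\delta>0$ is the degree of the generic fibre. The matrix $(\Psi_i
\circ \Phi_j)$ is therefore triangular with diagonal entries $\delta
\cdot \mathrm{id}$, and so it is invertible.
\end{proof}

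We write $\pi : M \to N_f$ for the second projection. Since $M =
f_*\one_Y\tw{d}$, we may view it as a class
\[
\pi \in \Hom(M,N_f) = \CH_d(Y;N_f).
\]

\section{On effective motives over a base} \label{S:effective}

\subsection{Effective motives}
We use the homological notion of effectivity; compare \cite{BD}.

\begin{definition}
An object of $\DM(S)$ is \emph{$c$-effective} if it belongs to the
thick subcategory generated by the motives $M(W/S)\tw{c}$, where $W$
is smooth over $k$ and proper over $S$. \emph{Effective} means
$0$-effective.
\end{definition}

Replacing $W$ by $W \times \P^1$ shows that $(c+1)$-effective objects
are $c$-effective.

\begin{lemma} \label{L:effective}
The motive $M(W/S)$ is effective for every proper $S$-scheme $W$.
Moreover, $c$-effective objects are preserved by $u^!$ for every
morphism $u$, and by $u_*$ when $u$ is proper or an open immersion.
\end{lemma}
\begin{proof}
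We prove the first claim by induction on $\dim W$, and we may take $W$
reduced. Let $p : W' \to W$ be the disjoint union of smooth
alterations \cite{deJong} of the irreducible components of $W$. Let
$U$ be the smooth locus of $W$, let $U' = p^{-1}(U)$, and let $w : U
\to S$ and $w' : U' \to S$ be the induced maps. The complements $Z = W
\setminus U$ and $Z' = W' \setminus U'$ have dimension $< \dim W$, and
there are exact triangles
\[
M(Z/S) \to M(W/S) \to w_*\omega_U, \qquad
M(Z'/S) \to M(W'/S) \to w'_*\omega_{U'} .
\]
The second one shows that $w'_*\omega_{U'}$ is effective. Proposition
\ref{P:split}, applied to each component of $U' \to U$, shows that
$w_*\omega_U$ is a direct summand of it. By the first triangle,
$M(W/S)$ is effective.

The claim about $u^!$ now follows from base change, and the claim
about proper $u$ is clear. Finally, let $u : U \to S$ be an open
immersion and let $W$ be proper over $U$. Choose a proper $S$-scheme
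$\overline W$ with $\overline{W}_U = W$. Then $u_*M(W/U)$ is the cone
of $M((\overline W \setminus W)/S) \to M(\overline W/S)$, so it is
effective.
\end{proof}

\subsection{Acyclic morphisms}

\begin{definition} \label{D:acyclic}
Let $f : Y \to X$ be a proper morphism and let $C(f)$ be the cone of
$f_* : M(Y/X) \to \omega_X$. We call $f$ \emph{acyclic} if $C(f)$ is
$1$-effective. A projective scheme over a perfect field is
\emph{acyclic} if its structure morphism is.
\end{definition}

This notion only depends on the underlying reduced schemes.

\begin{lemma} \label{L:formal}
Acyclic morphisms are stable under base change. If $g : Y' \to Y$ is
acyclic and $f : Y \to X$ is proper, then $f$ is acyclic if and only
if $f \circ g$ is acyclic.
\end{lemma}
\begin{proof}
For $u : Z \to X$ we have $C(f_Z) \cong u^!C(f)$. The octahedral axiom
gives an exact triangle $f_*C(g) \to C(f \circ g) \to C(f)$. Both
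claims thus follow from Lemma \ref{L:effective}.
\end{proof}

\begin{proposition} \label{P:fibrewise}
Let $k=\C$. A proper morphism $f : Y \to X$ is acyclic if and only if
$Y_x$ is acyclic for all $x \in X(\C)$.
\end{proposition}
\begin{proof}
The condition is necessary by Lemma \ref{L:formal}. For the converse,
we use noetherian induction on $X$. It is enough to find a non-empty
open subset $j : U \to X$ over which $f$ is acyclic. Indeed, if $i : Z
\to X$ is its complement, then $f_Z$ is acyclic by induction, and Lemma
\ref{L:effective} applies to the triangle $i_*C(f_Z) \to C(f) \to
j_*C(f_U)$. We may therefore assume that $Y$ is reduced and that $X$
is smooth and irreducible, of dimension $n$ say.

Let $K$ be an algebraic closure of $\C(X)$. By \cite[Lemma 2.1]{Vial},
for a very general $x \in X(\C)$ there is an isomorphism of fields $\C
\cong K$ that carries $Y_x$ to $Y_K$. Hence $Y_K$ is acyclic over $K$.

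Write $\Spec K$ as the limit of the affine varieties $X'$ that are
finite and \'etale over an open subset of $X$ and have function field
inside $K$. By continuity \cite[\S 4.3 and Proposition 14.3.1]{CD},
the category $\DM(K)$ is the $2$-colimit of the categories $\DM(X')$,
compatibly with the six operations. The functor $\DM(X') \to \DM(K)$
sends $M(W/X')\tw{-n}$ to $M(W_K)$, and it sends $C(f_{X'})\tw{-n}$ to
$C(f_K)$. Now the $1$-effectivity of $C(f_K)$ is witnessed by finitely
many smooth projective $K$-varieties, exact triangles and retractions.
All of these are defined over some $X'$, the varieties extending to
smooth projective $X'$-schemes. For that $X'$, the motive $C(f_{X'})$
is $1$-effective.

Let $p : X' \to U$ be the finite \'etale map onto an open subset of
$X$. Then $p_*C(f_{X'}) \cong C(f_U) \otimes p_*\one_{X'}$ is
$1$-effective. It contains $C(f_U)$ as a direct summand by Proposition
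\ref{P:split}.
\end{proof}

\subsection{The complexes $\RCH_l$}
Let $\Chow(S) \subset \DM(S)$ consist of the direct summands of finite
sums of motives $M(W/S)\tw{i}$, where $W$ is smooth over $k$ and proper
over $S$ and where $i$ is an integer. This category is the heart of a
bounded weight structure on $\DM(S)$ \cite{Bondarko, Hebert}. There is
consequently a weight complex functor
\[
t : \DM(S) \longrightarrow K^b(\Chow(S)),
\]
which is the identity on $\Chow(S)$ and which comes from an exact
functor of stable $\infty$-categories \cite[\S 3]{Sosnilo}. Let
$\RCH_l(S;N)$ be the complex obtained by applying the additive functor
$\CH_l(S;-)$ to $t(N)$ term by term. This is an exact functor from
$\DM(S)$ to the derived category of $\Q$-vector spaces.

Suppose that $k = \C$, that $Z$ is proper over $S$, and that
$(Z_\alpha)$ is a cubical hyperresolution of $Z$, constructed from
abstract blow-up squares as in \cite{GNPP}. Let $Z_\bullet$ be the
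associated semi-simplicial variety. By localisation and base change,
$M(-/S)$ takes abstract blow-up squares to homotopy pushouts. Thus
$M(Z/S)$ is the homotopy colimit of the finite diagram of the motives
$M(Z_\alpha/S)$, all of which lie in $\Chow(S)$. As $t$ preserves
finite homotopy colimits, $t(M(Z/S))$ is the complex
$M(Z_\bullet/S)$. It follows that
\begin{equation} \label{E:RCH}
\RCH_l(S;M(Z/S)) \simeq \big( \cdots \to \CH_l(Z_1) \to \CH_l(Z_0)
\big) =: \RCH_l(Z).
\end{equation}
Every proper morphism is covered by a morphism of hyperresolutions, so
\eqref{E:RCH} is compatible with proper pushforward. For $l=0$ we
obtain the complex of \cite{Burke} tensored with $\Q$; as recalled
there, its homology in degree zero is $\CH_0(Z)$. For projective $Z$,
the homology of \eqref{E:RCH} is the Chow-weight homology of
Bondarko--Sosnilo \cite{BoSo}.

\begin{proposition} \label{P:RCH}
Let $k=\C$ and let $f : Y \to X$ be acyclic. Then $\RCH_0(Y_Z) \to
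\RCH_0(Z)$ is a quasi-isomorphism for every morphism $Z \to X$. In
particular, $\CH_0(Y_Z) \cong \CH_0(Z)$.
\end{proposition}
\begin{proof}
If $W$ is smooth over $\C$ and proper over $Z$, then
$\RCH_0(Z;M(W/Z)\tw{1}) = \CH_{-1}(W) = 0$. The exact functor
$\RCH_0(Z;-)$ therefore kills all $1$-effective objects. By Lemma
\ref{L:formal} it kills $C(f_Z)$, and we conclude by \eqref{E:RCH}.
\end{proof}

\section{A relative decomposition of the diagonal} \label{S:smooth}

In this section, $f : Y \to X$ is a proper surjective morphism of
smooth irreducible varieties over $k$, and $d$, $e$, $M$, $N_f$ and
$\pi$ are as in Section \ref{S:split}. For a point $y$ of $Y$, not
necessarily closed, we write $Y_{k(y)} = Y \times_X \Spec k(y)$. We
say that a class in $\CH_d(Y;N_f)$ is \emph{supported} on a closed
subset $T$ of $Y$ if it comes from $\CH_d(T;N_f)$.

\begin{lemma} \label{L:support}
Let $0 \leq i \leq e$ and let $T \subseteq Y$ be a closed subset of
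codimension $\geq i$. Assume that $\CH_i(Y_{k(y)}) = \Q$ for every
point $y \in T$ that has codimension $i$ in $Y$. Then every class in
$\CH_d(Y;N_f)$ that is supported on $T$ is supported on a closed subset
of codimension $\geq i+1$.
\end{lemma}
\begin{proof}
Let $\alpha \in \CH_d(T;N_f)$. By \eqref{E:coeff}, we may view
$\alpha$ as a class in $\CH_d(T \times_X Y)$ such that $\Psi_i(\alpha)
= 0$ in $\CH_{d-i}(T)$. Let $y$ be the generic point of a component of
$T$ of dimension $d-i$. The restriction of $\alpha$ to the fibre over
$y$ is a class $\alpha_y \in \CH_i(Y_{k(y)})$. Its degree with respect
to $h$ is the coefficient of that component in $\Psi_i(\alpha)$, and is
therefore zero. The projective scheme $Y_{k(y)}$ has dimension $\geq e
\geq i$, so it carries an $i$-cycle of positive degree. Since
$\CH_i(Y_{k(y)}) = \Q$, we get $\alpha_y=0$.

The group $\CH_i(Y_{k(y)})$ is the colimit of the groups $\CH_d(U
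\times_X Y)$ over the open neighbourhoods $U$ of $y$ in $T$. Hence
$\alpha$ vanishes over the complement of a closed subset $T' \subset T$
of dimension $<d-i$. By the localisation sequence for Chow groups,
$\alpha$ is the pushforward of some $\alpha' \in \CH_d(T' \times_X Y)
= \CH_d(T';M)$. Pushforward commutes with the projection $M \to N_f$,
so $\alpha$ is also the pushforward of the component of $\alpha'$ in
$\CH_d(T';N_f)$.
\end{proof}

\begin{lemma} \label{L:summand}
Assume that $\pi$ is supported on a closed subset of codimension $\geq
c$. Then $N_f$ is a direct summand of $M(W/X)\tw{c}$, for some smooth
variety $W$ of pure dimension $d-c$ which is proper over $X$.
\end{lemma}
\begin{proof}
Enlarge the closed subset to a closed subset $T$ of pure codimension
$c$, which is empty if $c>d$. Let $W \to T$ be the disjoint union of
smooth alterations of its components, and let $g : W \to X$ be the
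induced map. The map $\CH_d(W \times_X Y) \to \CH_d(T \times_X Y)$ is
surjective, and so is its direct summand $\CH_d(W;N_f) \to
\CH_d(T;N_f)$. Thus $\pi$ is the pushforward of some $\beta \in
\CH_d(W;N_f)$. By the definition of pushforward, this says that $\pi$
factors as
\[
M = f_*\one_Y\tw{d} \longrightarrow g_*\one_W\tw{d} = M(W/X)\tw{c}
\stackrel{\beta}{\longrightarrow} N_f .
\]
Since $\pi$ has a section, so does $\beta$.
\end{proof}

\begin{theorem} \label{T:smooth}
Let $f : Y \to X$ be a proper surjective morphism of smooth
irreducible varieties over a perfect field, and let $1 \leq c \leq
e+1$. Assume that
\begin{center}
$\CH_i(Y_{k(y)}) = \Q$ for all $i<c$ and all points $y \in Y$ of
codimension $i$.
\end{center}
Then there is a smooth variety $W$ of pure dimension $d-c$, proper
over $X$, with the following property. For every morphism $Z \to X$,
\[
M(Y_Z/Z) \cong \bigoplus_{i=0}^{e} \omega_Z\tw{i} \oplus N_Z,
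\]
where $N_Z$ is a direct summand of $M(W_Z/Z)\tw{c}$. In particular,
$\CH_l(Y_Z) \cong \bigoplus_{i=0}^l \CH_{l-i}(Z)$ for all $l<c$.
\end{theorem}
\begin{proof}
Start from $T=Y$ and apply Lemma \ref{L:support} for $i = 0, \ldots,
c-1$ in turn. This shows that $\pi$ is supported in codimension $\geq
c$. Proposition \ref{P:split} and Lemma \ref{L:summand} then give the
decomposition for $Z=X$. For $u : Z \to X$, apply $u^!$. The last claim
holds because $\CH_l(Z;N_Z)$ is a direct summand of $\CH_{l-c}(W_Z)=0$.
\end{proof}

\begin{remark}
If $f$ is flat, a point of codimension $i$ in $Y$ lies over a point of
codimension $\leq i$ in $X$. The assumption of Theorem \ref{T:smooth}
then involves only the fibres over points of codimension $<c$, whereas
the conclusion applies to all fibres.
\end{remark}

\begin{definition}
A proper surjective morphism of irreducible complex varieties is
\emph{$\CH_0$-trivial} if its very general closed fibre $F$ satisfies
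$\CH_0(F)=\Q$.
\end{definition}

\begin{corollary} \label{C:smooth}
A $\CH_0$-trivial morphism $f : Y \to X$ of smooth complex varieties
is acyclic.
\end{corollary}
\begin{proof}
Let $K$ be an algebraic closure of $\C(X)$. The smooth projective
variety $Y_K$ satisfies $\CH_0(Y_K)=\Q$ by \cite[Lemma 2.1]{Vial}. As
$K$ is a universal domain, the decomposition of the diagonal of
\cite{BS} gives $\CH_0(Y_L)=\Q$ for every extension $L$ of $K$. Taking
for $L$ a compositum of $K$ and $\C(Y)$ over $\C(X)$, we see that
Theorem \ref{T:smooth} applies with $c=1$. Since $\Psi_0=f_*$, the
motive $C(f)[-1] \cong \bigoplus_{i=1}^e \omega_X\tw{i} \oplus N_f$ is
$1$-effective.
\end{proof}

Together with Proposition \ref{P:RCH}, this proves Burke's conjecture
when $X$ and $Y$ are smooth.

\section{On fibrations between varieties of klt type} \label{S:klt}

In this section $k=\C$ and varieties are irreducible. A normal variety
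$X$ is of \emph{klt type} if $(X,\Delta)$ is klt for some effective
$\Q$-divisor $\Delta$. We refer to \cite{KM} for the terminology of
the minimal model program. We are going to prove the following
statement by induction on $n$.
\begin{center}
$(\mathrm{R}_n)$ \quad Every resolution of a variety of klt type of
dimension $\leq n$ is acyclic.
\end{center}

\subsection{Reduction to resolutions}

\begin{lemma} \label{L:oneres}
If one resolution of a variety is acyclic, then all of them are.
\end{lemma}
\begin{proof}
Any two resolutions are dominated by a third. Proper birational
morphisms of smooth varieties are acyclic by Corollary \ref{C:smooth},
so Lemma \ref{L:formal} applies.
\end{proof}

\begin{lemma} \label{L:reduction}
Assume $(\mathrm{R}_n)$. Let $f : Y \to X$ be a $\CH_0$-trivial
morphism of varieties of klt type with $\dim Y \leq n$. Then $f$ is
acyclic.
\end{lemma}
\begin{proof}
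Choose resolutions $X' \to X$ and $Y' \to Y$ such that $f$ lifts to
$f' : Y' \to X'$. Both resolutions are acyclic. Proposition
\ref{P:RCH}, applied to $Y' \to Y$, gives $\CH_0(Y'_x) \cong
\CH_0(Y_x)$ for all $x \in X(\C)$. Thus $f'$ is $\CH_0$-trivial, and
it is acyclic by Corollary \ref{C:smooth}. Lemma \ref{L:formal} shows
first that $Y' \to X$ is acyclic, and then that $f$ is.
\end{proof}

\begin{lemma} \label{L:Fano}
Assume $(\mathrm{R}_n)$. Let $(D,B)$ be a projective klt pair of
dimension $\leq n$, and let $g : D \to T$ be a surjective morphism with
connected fibres onto a normal projective variety. If $-(K_D+B)$ is
$g$-ample, then $T$ is of klt type and $g$ is acyclic.
\end{lemma}
\begin{proof}
Choose an ample divisor $A$ on $T$ such that $g^*A-(K_D+B)$ is ample,
and a general effective $\Q$-divisor $B'$ in the $\Q$-linear
equivalence class of the latter. Then $(D,B+B')$ is klt and $K_D+B+B'
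\sim_{\Q} g^*A$. In this situation the base $T$ is of klt type, by
Ambro \cite[Theorem 0.2]{Ambro}. A general fibre of $g$ is a klt log
Fano variety, hence is rationally connected \cite{HM, Zhang}. So $g$ is
$\CH_0$-trivial, and Lemma \ref{L:reduction} applies.
\end{proof}

\subsection{The $\Q$-factorial case}
The next lemma is a form of an observation of Koll\'ar
\cite{KollarMMP}. We include a proof of the version that we need. The
strict transform of a divisor is denoted by the same letter as the
divisor.

\begin{lemma} \label{L:MMP}
Let $X$ be a projective $\Q$-factorial variety of klt type. Let $X_0
\to X$ be a log resolution with reduced exceptional divisor $E = \sum
E_j$. There is a sequence of $(K+E)$-negative divisorial contractions
and flips over $X$,
\[
X_0 \dashrightarrow X_1 \dashrightarrow \cdots \dashrightarrow X_m = X,
\]
such that each $(X_i,E)$ is $\Q$-factorial and dlt, and such that the
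extremal ray $R$ contracted at each step has the following properties.
\begin{enumerate}
\item Some component of $E$ is negative on $R$.
\item If the step is a flip, some component of $E$ is positive on $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $X$ is $\Q$-factorial, $(X,0)$ is klt. Thus $K_{X_0}+E \equiv \sum
a_jE_j$ over $X$, with all $a_j>0$. There is also a $\Q$-divisor $H =
-\sum b_jE_j$, with all $b_j>0$, that is ample over $X$ \cite[Lemma
2.62]{KM}. After a small perturbation, the ratios $a_j/b_j$ are
pairwise distinct. Fix a rational number $\varepsilon>0$ with
$\varepsilon b_j < \min(1,a_j)$ for all $j$.

The pair $(X_0,E+\varepsilon H)$ is klt. Run its minimal model program
over $X$ with scaling of $H$, which terminates by \cite[Corollary
1.4.2]{BCHM}. On the last model, $\sum (a_j-\varepsilon b_j)E_j$ is nef
over $X$. By the negativity lemma \cite[Lemma 3.39]{KM}, all the $E_j$
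have been contracted. Hence $X_m \to X$ is small, and it is an
isomorphism because $X$ is $\Q$-factorial.

At the step starting from $X_i$, we have $(K+E+\varepsilon H)\cdot
R<0$, and there is a number $\lambda>\varepsilon$ such that
$K+E+\lambda H$ is nef over $X$ and zero on $R$. It follows that $H
\cdot R>0$ and that $(K+E) \cdot R<0$. The pairs $(X_i,E)$ are
therefore dlt \cite[Corollary 3.44]{KM}. Moreover $\sum a_j E_j \cdot R
<0$, which proves (1).

For (2), suppose that $E_j \cdot R \leq 0$ for all $j$, and that $E_1
\cdot R<0$, say. We show that the contraction of $R$ is divisorial. Put
$P = \sum (\lambda b_j-a_j)E_j$ on $X_i$, so that $-P$ is nef over $X$
and $P \cdot R=0$. By the negativity lemma, $P$ is effective, and each
fibre of $X_i \to X$ is either contained in $\Supp P$ or disjoint from
it. The equality $P \cdot R=0$ forces $\lambda = a_1/b_1$. All other
coefficients of $P$ are then non-zero, hence positive. Therefore
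\[
\Supp P = \bigcup_{j \neq 1}E_j \qquad \mbox{and} \qquad
E_j \cdot R=0 \ \mbox{ for all } j \neq 1.
\]
Since $E_1$ is exceptional over $X$, each point of $E_1 \setminus
\Supp P$ lies on a curve $C$ that is contracted in $X$. The fibre
containing $C$ is disjoint from $\Supp P$, so $E_j \cdot C=0$ for all
$j \neq 1$. The $E_j$ span $N^1(X_i/X)$ because $X$ is $\Q$-factorial.
Hence the class of $C$ lies on $R$, and the contraction of $R$
contracts $E_1$.
\end{proof}

\begin{proposition} \label{P:Qfact}
Assume $(\mathrm{R}_{n-1})$. Then every resolution of a projective
$\Q$-factorial variety $X$ of klt type of dimension $n$ is acyclic.
\end{proposition}
\begin{proof}
Consider a step of the sequence of Lemma \ref{L:MMP}. Let $\varphi :
X_i \to Z$ be the contraction of $R$ and, in the case of a flip, let
$\varphi^+ : X_{i+1} \to Z$ be the flipped contraction. We claim that
$\varphi$ and $\varphi^+$ are acyclic. Granting this, Lemma
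\ref{L:formal} shows that $X_i \to X$ is acyclic if and only if $Z \to
X$ is, and that this holds if and only if $X_{i+1} \to X$ is acyclic.
As $X_m=X$, the resolution $X_0 \to X$ is acyclic, and we conclude by
Lemma \ref{L:oneres}.

Let $D$ be any component of $E$ on $X_i$. For small rational
$\eta>0$, the pair $(X_i,D+(1-\eta)(E-D))$ is plt and its log canonical
divisor is negative on $R$. By adjunction, $D$ is normal and there is a
klt pair $(D,B)$ such that $-(K_D+B)$ is ample over $Z$. Let $D \to T_D
\to Z$ be the Stein factorisation of $\varphi|_D$. By Lemma
\ref{L:Fano}, the variety $T_D$ is of klt type and $D \to T_D$ is
acyclic.

First choose $D$ with $D \cdot R<0$. Every curve contracted by
$\varphi$ lies in $D$, and the fibres of $\varphi$ are connected. So
each closed fibre of $\varphi$, with its reduced structure, is either a
point or a reduced fibre of $D \to T_D$. By Proposition
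\ref{P:fibrewise}, $\varphi$ is acyclic.

In the case of a flip, choose next $D$ with $D \cdot R>0$, and write
$D^+$ for its strict transform on $X_{i+1}$. Then $-D^+$ is
$\varphi^+$-ample, so $D^+$ contains all positive-dimensional fibres of
$\varphi^+$. By adjunction on $X_{i+1}$, the variety $D^+$ is of klt
type. Since $\varphi$ and $\varphi^+$ are small, $D$ and $D^+$ map
birationally onto the same divisor of $Z$, and $T_D$ is the
normalisation of that divisor. We thus get a birational morphism $D^+
\to T_D$ of varieties of klt type of dimension $n-1$. It is acyclic by
Lemma \ref{L:reduction}. Each reduced closed fibre of $\varphi^+$ is a
point or a reduced fibre of $D^+ \to T_D$, so $\varphi^+$ is acyclic by
Proposition \ref{P:fibrewise}.
\end{proof}

\subsection{The main results}

\begin{proposition} \label{P:resolution}
The statement $(\mathrm{R}_n)$ holds for all $n$.
\end{proposition}
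\begin{proof}
Varieties of klt type of dimension $\leq 1$ are smooth. Let $n \geq
2$, assume $(\mathrm{R}_{n-1})$, and let $(X,\Delta)$ be a klt pair of
dimension $n$.

We may assume that $X$ is projective. Indeed, take a normal projective
compactification $\overline X$ and a log resolution $V$ of $(\overline
X, \overline \Delta)$ with reduced exceptional divisor $E$. For small
$\varepsilon>0$, the log canonical model of $(V, \Delta +
(1-\varepsilon)E)$ over $\overline X$ exists \cite[Theorem 1.2]{BCHM}.
It is projective and of klt type, and it contains $X$ as an open
subset. By Lemmas \ref{L:formal} and \ref{L:oneres}, we may replace
$X$ by this model.

Let $X_0 \to X$ be a resolution and let $x \in X(\C)$. By Proposition
\ref{P:fibrewise}, we need to show that $(X_0)_x$ is acyclic. By
\cite[Lemma 1]{Xu}, the point $x$ admits a plt blow-up. This is a
projective birational morphism $X' \to X$, an isomorphism away from
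$x$, whose fibre over $x$ is supported on a $\Q$-Cartier prime divisor
$S$, such that $(X',S+\Delta)$ is plt and $-(K_{X'}+S+\Delta)$ is ample
over $X$. By adjunction $S$ is a klt log Fano variety, so it is
rationally connected.

Let $X'' \to X'$ be a small $\Q$-factorialisation \cite[Corollary
1.4.3]{BCHM}. As $S$ is $\Q$-Cartier, its preimage is its strict
transform $S''$. Thus $S''$ is the reduced fibre of $X''$ over $x$. The
pair $(X'',S''+\Delta)$ is plt, so $X''$ and $S''$ are of klt type.
Moreover $S''$ is birational to $S$, so it is rationally connected.
Lemma \ref{L:reduction}, applied to $S'' \to \Spec \C$, shows that
$X''_x$ is acyclic.

Finally, let $W$ be a resolution of $X$ that dominates both $X_0$ and
$X''$. The morphism $W \to X''$ is acyclic by Proposition
\ref{P:Qfact}, and $W \to X_0$ is acyclic by Corollary \ref{C:smooth}.
By Lemma \ref{L:formal}, so are $W_x \to X''_x$ and $W_x \to (X_0)_x$.
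The same lemma now shows that $W_x$ is acyclic, and then that $(X_0)_x$
is acyclic.
\end{proof}

The implication $(1) \Rightarrow (4)$ below is \cite[Conjecture
G]{Burke}.

\begin{theorem} \label{T:main}
Let $f : Y \to X$ be a dominant projective morphism of connected
quasi-projective complex varieties of klt type. Then these four
conditions are equivalent.
\begin{enumerate}
\item A very general fibre $F$ of $f$ satisfies $\CH_0(F)=\Q$.
\item The cone of $M(Y/X) \to \omega_X$ is $1$-effective.
\item For every morphism $Z \to X$, the map $\RCH_0(Y_Z) \to
  \RCH_0(Z)$ is a quasi-isomorphism.
\item For every closed subvariety $Z$ of $X$, the map
  $\RCH_0(f^{-1}(Z)) \to \RCH_0(Z)$ is a quasi-isomorphism.
\end{enumerate}
When they hold, every closed fibre $Y_x$ satisfies $\RCH_0(Y_x) \simeq
\Q$, and $M(Y_x)$ is the direct sum of $\one$ and of a $1$-effective
motive.
\end{theorem}
\begin{proof}
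Proposition \ref{P:resolution} and Lemma \ref{L:reduction} give $(1)
\Rightarrow (2)$, and Proposition \ref{P:RCH} gives $(2) \Rightarrow
(3)$. Condition (4) is a special case of (3). Taking for $Z$ a point in
(4) gives $\RCH_0(Y_x) \simeq \Q$, and hence (1). Finally, $Y_x$ is
acyclic by Lemma \ref{L:formal}, and any point of $Y_x$ splits $M(Y_x)
\to \one$.
\end{proof}

\begin{remark}
Rational coefficients are needed in Theorem \ref{T:main}. An example
showing this is given in \cite{Burke}.
\end{remark}

\section{Applications} \label{S:applications}

We return to an arbitrary perfect field $k$. Fix positive integers $r
\leq n$ and $d_1, \ldots, d_r$. Let $X$ be the affine space of
$r$-tuples of forms of degrees $d_1, \ldots, d_r$ on $\P^n$, and let $Y
\subset X \times \P^n$ be the universal zero locus. Then $Y$ is a
vector bundle of rank $\dim X-r$ over $\P^n$, so it is smooth and
irreducible. The projection $f : Y \to X$ is proper and surjective,
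with $e=n-r$, and its generic fibre is a smooth complete intersection.

By a \emph{scheme of type $(d_1, \ldots, d_r)$} we mean a fibre of $f$
over a $k$-point. Such a scheme may be reducible, non-reduced, or of
dimension larger than $n-r$.

\subsection{A motivic Chevalley--Warning theorem}

\begin{theorem} \label{T:CW}
Let $V \subseteq \P^n$ be a scheme of type $(d_1, \ldots, d_r)$ with
$\sum d_i \leq n$. Then
\[
M(V) \cong \bigoplus_{i=0}^{n-r}\one\tw{i} \oplus N,
\]
where $N$ is a direct summand of $M(V')\tw{1}$ for some projective
scheme $V'$. In particular, $V$ is acyclic.
\end{theorem}
\begin{proof}
The generic fibre of $f$ is a point or a smooth Fano variety. Over any
algebraically closed field it is therefore rationally chain connected
\cite[Theorem V.2.13]{KollarRC}, and so it has $\CH_0=\Q$. Apply
Theorem \ref{T:smooth} with $c=1$ and $Z = \Spec k$. The last claim
follows from Lemma \ref{L:effective}.
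\end{proof}

\subsection{From the generic complete intersection to all schemes of
  the same type}
For $c>1$, the assumption of Theorem \ref{T:smooth} involves some
singular fibres. In the present situation the generic fibre suffices,
because $Y \times_X Y$ has very few cycles. That fact is also the basis
of Voisin's work \cite{Voisin} on very general complete intersections.

\begin{lemma} \label{L:rankone}
The vector space $\CH_d(Y;N_f)$ has dimension at most $1$.
\end{lemma}
\begin{proof}
Consider the projection $Y \times_X Y \to \P^n \times \P^n$. The
preimage of the diagonal is isomorphic to $Y$, which is irreducible of
dimension $d$. Two distinct points impose independent conditions on
forms of positive degree. So the complement is a vector bundle of rank
$\dim X-2r$ over the complement of the diagonal. Its group of
$d$-cycles is thus a quotient of $\CH_{n+r}(\P^n \times \P^n) \cong
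\Q^{e+1}$. It follows that $\dim \CH_d(Y \times_X Y) \leq e+2$. On the
other hand, Proposition \ref{P:split} and \eqref{E:coeff} give
\[
\CH_d(Y \times_X Y) \cong \bigoplus_{i=0}^e \CH_{d-i}(Y) \oplus
\CH_d(Y;N_f),
\]
and each of the $e+1$ groups $\CH_{d-i}(Y) \cong \CH_{n-i}(\P^n)$ has
dimension $1$.
\end{proof}

In the next theorem, we assume that the smooth complete intersections
of the given type do not have the $\ell$-adic Betti numbers of
$\P^{n-r}$. It is classical that this only excludes linear spaces and
odd-dimensional quadrics; see \cite{EM}. Let $\Omega$ be an
algebraically closed field of infinite transcendence degree over
$k(X)$.

\begin{theorem} \label{T:generic}
Under this assumption, let $1 \leq c \leq n-r+1$ and suppose that the
generic complete intersection satisfies $\CH_i(Y_\Omega)=\Q$ for all
$0 \leq i<c$. Then every scheme $V \subseteq \P^n$ of type $(d_1,
\ldots, d_r)$ satisfies
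\[
M(V) \cong \bigoplus_{i=0}^{n-r}\one\tw{i} \oplus N,
\]
where $N$ is a direct summand of $M(V')\tw{c}$ for some projective
scheme $V'$. In particular, $\CH_i(V)=\Q$ for all $0 \leq i<c$.
\end{theorem}
\begin{proof}
Let $U$ be a dense open subset of $X$. If $N_f|_U$ were zero, a smooth
fibre over a closed point of $U$ would have the motive of $\P^{n-r}$,
by Proposition \ref{P:split} and base change. This is excluded by the
assumption on Betti numbers. Hence the restriction $\pi_U \in
\CH_d(Y_U;N_f)$ of $\pi$ is non-zero. By Lemma \ref{L:rankone}, the map
\begin{equation} \label{E:restriction}
\CH_d(Y;N_f) \longrightarrow \CH_d(Y_U;N_f)
\end{equation}
is therefore injective for every such $U$.

We claim that, for each $i \leq c$, there is a $U$ such that $\pi_U$ is
supported on a closed subset $T \subseteq Y_U$ of codimension $\geq
i$. This is clear for $i=0$. Suppose that it holds for some $i<c$.
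After shrinking $U$, every component of $T$ dominates $U$. If $y$ is
the generic point of such a component, then $k(y)$ embeds in $\Omega$
over $k(X)$, so that $\CH_i(Y_{k(y)})=\Q$. Lemma \ref{L:support},
applied to $Y_U \to U$, proves the claim for $i+1$.

Take $U$ and $T$ as in the claim for $i=c$, and let $\overline T$ be
the closure of $T$ in $Y$. The restriction map $\CH_d(\overline T;N_f)
\to \CH_d(T;N_f)$ is surjective, being a direct summand of a
restriction map of Chow groups. So there is a class in $\CH_d(Y;N_f)$
that is supported on $\overline T$ and restricts to $\pi_U$. By the
injectivity of \eqref{E:restriction}, this class is $\pi$. Lemma
\ref{L:summand} now shows that $N_f$ is a direct summand of some
$M(W/X)\tw{c}$. It remains to apply $u^!$, where $u : \Spec k \to X$ is
the point that defines $V$.
\end{proof}

\begin{corollary} \label{C:examples}
The conclusion of Theorem \ref{T:generic} holds in the following
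cases.
\begin{itemize}
\item $d_1 \geq \cdots \geq d_r \geq 2$, $d_1 \geq 3$ and
  $\sum_{i=1}^r \binom{c-1+d_i}{c} \leq n$.
\item $k=\C$, $c=3$, and $V$ is any cubic hypersurface of dimension
  $\geq 8$.
\end{itemize}
\end{corollary}
\begin{proof}
In the first case, a complete intersection of the given type has
$\CH_i=\Q$ for all $i<c$, by Esnault--Levine--Viehweg \cite{ELV}. In
the second case, a smooth complex cubic of dimension $\geq 8$ has
$\CH_i=\Q$ for $i \leq 2$, by \cite{ELV} and Otwinowska
\cite{Otwinowska}. This applies to $Y_\Omega$, because $\Omega$ may be
chosen isomorphic to $\C$.
\end{proof}

\end{document}
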